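\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Top}{\operatorname{Top}}
\allowdisplaybreaks

\title{Multi-agent contract design with a budget\\ and arbitrary outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a principal who uses a fixed budget to motivate agents with independent outcomes. Goel and Hann-Caruthers proved that a Luce contract is optimal when outcomes are binary, agents are risk neutral and the budget is small, and they asked for an extension to more outcomes. We give one for arbitrary outcome spaces, action sets, costs and budgets. In our Luce contracts, each outcome carries a prize, a priority and a weight. The principal pays the largest prize claimed and divides it among its highest-priority claimants by weight. Every equilibrium of every contract is an equilibrium of such a contract with the same budget. This holds when agents have a common power utility, and for no other smooth concave utilities. Under risk neutrality, the equivalent Luce contract is unique and minimizes the total payment in the convex order. When outcomes are noisy signals of success, we characterize the maximal equilibria and show that, with convex marginal costs, each is the only rationalizable profile under its Luce contract.
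\end{abstract}

\section{Introduction}

We consider a principal who must share one budget among several agents working on separate tasks. \citet{GH} show that this problem has a simple solution when each task ends in success or failure. The principal ranks the agents, gives each a weight, and splits the budget by weight among the best-ranked agents who succeed. They call this a Luce contract. Submissions to a crowdsourcing challenge, however, usually receive grades or scores, and solvers choose among methods as well as effort levels. Goel and Hann-Caruthers leave open what should replace Luce contracts when there are more than two outcomes.

In our model, each agent takes a hidden action from an arbitrary set, at an arbitrary cost. The action determines the distribution of her outcome in an arbitrary measurable space. Outcomes are independent, and the budget may have any size. We extend Luce contracts by attaching priorities and weights to outcomes, and by letting each outcome claim a prize that may be smaller than the budget. Only the largest claim is paid.

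Our main result is that these contracts implement everything that can be implemented (Theorem~\ref{thm:main}). They are therefore sufficient for every objective over actions. The proof does not use the first-order approach. It covers risk-averse agents who share a constant relative risk aversion below one. We then show that this is the exact range of the result: for any other profile of smooth concave utilities, it fails in an example with three outcomes per agent (Theorem~\ref{thm:converse}). Independence cannot be dropped either.

We next specialize to agents who choose success probabilities, while the principal sees only noisy signals. Here the maximal equilibria correspond to Luce contracts that compare weighted likelihood ratios, and their number of parameters does not grow with the number of signals (Theorem~\ref{thm:maximal}). If marginal costs are convex, the principal also does not need to select among equilibria, because the target is the only profile that survives iterated strict dominance (Theorem~\ref{thm:dominance}). This removes an assumption of Goel and Hann-Caruthers even when success is observed perfectly.

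Finally, for risk-neutral agents, replacing any contract by its Luce equivalent makes the total payment less risky (Theorem~\ref{thm:spread}). Goel and Hann-Caruthers obtain this for binary outcomes and for effort profiles satisfying a system of inequalities. Outcome-dependent prizes remove both restrictions.

\subsection*{Related literature}

The closest paper is \citet{GH}, whose terminology refers to the choice rule of \citet{Luce}. \citet{CMG} and \citet{Brustle} study other contracting problems with individually observed outcomes.

Under independence, incentives depend only on interim utilities, which connects our problem to reduced-form auctions \citep{Border}. Feasible reduced forms are known to be implementable by mixtures of hierarchical or score rules \citep{MV,CDW,AKS}. For finitely many types, they are also implementable by independent random scores \citep{DKQ}. With finitely many outcomes and risk-neutral agents, a representation of Luce type can be deduced from \citet{MSS} by treating outcomes as players. In that case, minimizing the total payment is related to the lexicographically optimal base of \citet{Fujishige}. These results are linear in the allocation. Our construction uses a monotone scaling iteration, in the spirit of \citet{Sinkhorn}, followed by a compactness argument. It gives a single Luce contract on arbitrary spaces and applies to nonlinear utilities.

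Rewarding high likelihood ratios goes back to \citet{Holmstrom}. \citet{Kirkegaard} shows, using the first-order approach, that optimal contests compare weighted likelihood ratios across agents, and that part of Theorem~\ref{thm:maximal} is his idea. Our version allows arbitrary signals, including those for which ties have positive probability, and adds a unique tie-breaking rule and dominance solvability. \citet{LLN} find nested Tullock contests to be optimal when effort is observed perfectly.

\section{Model}

There are $n$ agents. Agent $i$ chooses an action $a_i$ from a set $A_i$ at cost $c_i(a_i)\in\R$. Her outcome $x_i$ is then drawn from a distribution $P_i^{a_i}$ on a measurable space $X_i$, independently of the other outcomes. We regard the $X_i$ as disjoint and write $X=\prod_i X_i$ and $Z=\bigcup_i X_i$. If she is paid $t\ge0$, her payoff is $u_i(t)-c_i(a_i)$, where $u_i$ is continuous and strictly increasing with $u_i(0)=0$.

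\begin{definition}
A \emph{contract} is a bounded measurable function $f:X\to\R^n_+$. Its \emph{total payment} is $T_f=\sum_i f_i$. It has \emph{budget} $B>0$ if $T_f\le B$ everywhere.
\end{definition}

A contract \emph{implements} an action profile if that profile is a Nash equilibrium of the induced game. Mixed strategies are covered by enlarging the action sets. Given a product distribution $P=\bigotimes_iP_i$, the \emph{interim utility} of an outcome $x_i\in X_i$ is
\[
U^f(x_i)=\int u_i\big(f_i(x_i,x_{-i})\big)\,dP_{-i}(x_{-i}).
\]
If the others' actions generate $P_{-i}$, then action $a_i$ yields $\int U^f\,dP_i^{a_i}-c_i(a_i)$.

The agents have a \emph{common power utility} if $u_i(t)=k_it^\alpha$ for some $k_i>0$ and a common $\alpha\in(0,1]$. We then rescale costs so that $k_i=1$. Risk neutrality is the case $\alpha=1$.

\subsection*{Binary outcomes}

In the \emph{binary model}, agent $i$ succeeds or fails, and her action is her success probability $p_i\in[0,1]$. Her cost is differentiable, strictly increasing and strictly convex, with $c_i'(0)=0$. An implementable profile is \emph{maximal} if no other profile implementable within the budget is at least as large in every coordinate. \citet{GH} study this model with risk-neutral agents and $B<\min_ic_i'(1)$.

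\section{Main results}\label{sec:main}

We begin with the class of contracts.

\begin{definition}
A contract $g$ is a \emph{Luce contract} if there are a bounded \emph{prize} function $b:Z\to\R_+$, a \emph{priority} function $r:Z\to[0,1]$ and a \emph{weight} function $\lambda:Z\to(0,\infty)$, all measurable, such that
\[
g_i(x)=\begin{cases}
b(x_i)\,\dfrac{\lambda(x_i)}{\sum_{j\in\Top(x)}\lambda(x_j)}, & \text{if } i\in\Top(x),\\[2mm]
0,&\text{otherwise.}
\end{cases}
\]
Here $\Top(x)$ is the set of agents for whom $(b(x_i),r(x_i))$ is lexicographically largest.
\end{definition}

The total payment is $T_g(x)=\max_ib(x_i)$. In the binary model, letting failure claim $0$ and success claim $B$ gives exactly the contracts of Goel and Hann-Caruthers.

\begin{thm}\label{thm:main}
Suppose the agents have a common power utility. For every contract $f$ with budget $B$ and every product distribution $P$, there is a Luce contract $g$ with budget $B$ such that
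\begin{equation}\label{eq:equiv}
U^g\le U^f\ \text{ on } Z,\qquad U^g=U^f\quad P_i\text{-almost surely for each } i.
\end{equation}
Consequently, every equilibrium of every contract is an equilibrium of a Luce contract with the same budget and the same payoffs for the agents. If the agents are risk neutral, $g$ is unique up to $P$-null sets.
\end{thm}

We call $g$ a \emph{Luce equivalent} of $f$. Any objective over action profiles thus has the same supremum over Luce contracts as over all contracts, and if an optimal contract exists, then so does an optimal Luce contract. With $m$ outcomes per agent, the principal chooses $O(nm)$ numbers in place of $nm^n$.

The proof first considers contracts that pay $w(x_i)\big(\sum_jw(x_j)\big)^{\delta-1}$. Under these contracts, raising one weight helps its owner and hurts everyone else, so a monotone iteration can match any interim utilities exactly. As $\delta\to0$, the weights separate on three scales, which become prizes, priorities and Luce weights. Power utility is what keeps the limit within the budget.

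In the binary model, maximality forces every success to claim the whole budget. The optimality of the original contracts therefore needs neither a small budget nor risk neutrality.

\begin{corollary}\label{cor:binary}
In the binary model with a common power utility and any budget $B$, every maximal profile is implemented by a Luce contract in which failure claims $0$ and success claims $B$.
\end{corollary}

For general technologies, all three ingredients of a Luce contract are needed.

\begin{prop}\label{prop:minimal}
Suppose the agents are risk neutral. Let $g$ be a Luce contract with budget $B$, and let $P$ be a product distribution under which each agent claims each of the prizes $0$ and $B$ with positive probability. There are actions, costs and a profile generating $P$ such that, up to null sets, $g$ is the only Luce contract with budget $B$ that implements the profile.
\end{prop}

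Theorem~\ref{thm:main} restricts only the utilities and the dependence between outcomes. The restriction on utilities is exact.

\begin{thm}\label{thm:converse}
Let $n\ge2$, and let each $u_i$ be concave and continuously differentiable on $(0,\infty)$. Suppose the agents do not have a common power utility. Then there are a budget and a technology, with at most three actions and three ordered outcomes per agent, such that:
\begin{enumerate}
\item each agent has an action that first-order stochastically dominates her other actions;
\item the profile of these actions is implementable within the budget, but not by a Luce contract.
\end{enumerate}
\end{thm}

Correlation also breaks the result, because one agent's outcome may be needed to interpret another's.

\begin{example}
Agent 2 has one action, and $x_2\in\{0,1\}$ is a fair coin. If agent 1 works, at cost $u_1(B)$, then $x_1=x_2$. If she shirks, at no cost, then $x_1=1-x_2$. Work is implemented only by paying her $B$ when the outcomes agree and $0$ when they differ. Write $k_i$ here for outcome $k$ of agent $i$. A Luce contract making these payments would need the cyclic ranking $0_1>0_2>1_1>1_2>0_1$ of the pairs $(b,r)$.
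\end{example}

\section{Luce contracts with noisy success}\label{sec:noisy}

When effort is one-dimensional, far fewer parameters suffice. In this section, agents are risk neutral, choose success probabilities at the costs of the binary model, and face a budget $B<\min_ic_i'(1)$. The principal observes a signal drawn from $G_i$ after success and from $H_i\ne G_i$ after failure. Thus
\[
P_i^{p_i}=p_iG_i+(1-p_i)H_i,
\]
which is the spanning condition of \citet{GrossmanHart}. The signal spaces are arbitrary.

Let $\Delta_i=G_i-H_i$, and fix a version $L_i:X_i\to[0,1]$ of $dG_i/d(G_i+H_i)$. Call a signal \emph{good} if $L_i>1/2$. At $p\in(0,1)^n$, the likelihood ratio is
\[
\ell_i=\frac{d\Delta_i}{dP_i^{p_i}}=\frac{2L_i-1}{p_iL_i+(1-p_i)(1-L_i)}\in\Big[-\frac1{1-p_i},\frac1{p_i}\Big].
\]
It is positive exactly at good signals.

A \emph{Luce rule} $\pi$ consists of a weak order and positive weights on the agents. For a nonempty set $S$, the vector $\pi(S)$ divides one unit among the top-ranked members of $S$ by weight. We set $\pi(\emptyset)=0$.

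\begin{definition}
A \emph{ranking} is an ordered partition $(N_1,\dots,N_k)$ of the agents, together with multipliers $\gamma_i>0$. Given $p\in(0,1)^n$ and signals $x$, take the first class that contains an agent with a good signal. Let $S(x)$ be its members with the largest score $\gamma_i\ell_i(x_i)$. If no signal is good, let $S(x)=\emptyset$. A \emph{likelihood-ratio contract at $p$} has the form $g(x)=B\,\pi(S(x))$ for some ranking and some Luce rule $\pi$.
\end{definition}

Up to a null set, this is a Luce contract in which good signals claim $B$ and all others claim $0$.\footnote{Independent scores tie with positive probability at only countably many values. Opening a gap at each of these values gives one real-valued priority that encodes the class, the score and the order of $\pi$.} If success is observed perfectly, these are exactly the contracts of Goel and Hann-Caruthers: take one class and $\gamma_i=p_i$.

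\begin{thm}\label{thm:maximal}
A profile $p$ is maximal if and only if $p\in(0,1)^n$ and some likelihood-ratio contract at $p$ implements it. That contract is unique up to null sets. In particular, every continuous, strictly increasing objective $V(p)$ is maximized by a likelihood-ratio contract.
\end{thm}

So far the principal has been allowed to choose among equilibria. For a standard class of costs, there is nothing to choose.

\begin{thm}\label{thm:dominance}
Suppose each $c_i'(t)/t$ is nondecreasing on $(0,1]$. If a likelihood-ratio contract at $p$ implements $p$, then $p$ is the only profile that survives iterated deletion of strictly dominated actions.
\end{thm}

The condition holds whenever marginal cost is convex, and so for costs $C_it^{\theta_i}$ with $\theta_i\ge2$. In the risk-neutral binary model with a small budget, the contracts of Goel and Hann-Caruthers are then in bijection with the maximal profiles. The exponent $2$ cannot be lowered.

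\begin{example}
In the binary model, let $B=1$ and $c_i'(t)=2t^\beta$ with $0<\beta<1$, and split the budget equally among successes. If all other agents choose $q$, the best response is
\[
\varphi(q)=\big(m(q)/2\big)^{1/\beta},\qquad m(q)=\frac{1-(1-q)^n}{nq}.
\]
The fixed point $p$ satisfies $2np^{1+\beta}\le1$. As $n\to\infty$, it follows that $p\to0$ and $m(p)=2p^\beta\to0$, which forces $np\to\infty$. Hence
\[
\varphi'(p)=\frac1\beta\left(\frac{np(1-p)^{n-1}}{1-(1-p)^n}-1\right)\longrightarrow-\frac1\beta<-1.
\]
For large $n$, the map $\varphi\circ\varphi$ therefore has a fixed point $q>p$. Both $q$ and $\varphi(q)$ survive iterated deletion.
\end{example}

\section{Luce contracts without budget constraints}

We return to the general model and suppose that payments are costly to the principal.

\begin{thm}\label{thm:spread}
Suppose the agents are risk neutral. Let $f$ be any contract, and let $g$ be its Luce equivalent at a product distribution $P$. Then, under $P$, $T_f$ is a mean-preserving spread of $T_g$.
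\end{thm}

Luce contracts are thus sufficient for every objective $V(a)-\E\,\Phi(T)$ with $\Phi$ convex, with or without a cap on $T$. The same contract $g$ serves for every $\Phi$.

In the binary model, all contracts that implement $p\in(0,1)^n$ and pay nothing for failure have the same interim payments. A single Luce contract is therefore the least risky of them, for every such $p$.

\begin{example}
Let $p=(\frac12,\frac12)$, $c_1'(\frac12)=4$ and $c_2'(\frac12)=1$. A Luce contract with one prize cannot implement $p$ while paying nothing for failure. The expected total payment $5/2$ would require a prize of $10/3$, which is less than agent 1's marginal cost. Letting the two successes claim $4$ and $2$ does implement $p$. The largest total payment is then $4$, against $5$ under piece rates.
\end{example}

\section{Conclusion}

Once outcomes carry their own prizes, Luce contracts are sufficient for every technology with independent outcomes and every budget. Among smooth concave utilities, this property characterizes common power utility.

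Some questions remain. We prove uniqueness of the Luce equivalent only under risk neutrality. Theorems~\ref{thm:maximal} and~\ref{thm:dominance} use the spanning condition and a small budget. We also do not address the complexity of finding the best Luce contract, or the question of Goel and Hann-Caruthers on how it varies with the agents' costs.

\appendix

\section{Proofs for Section~\ref{sec:main} (Main results)}

The first lemma does not assume independence.

\begin{lem}\label{lem:compare}
Fix any probability distribution on $X$. Let $g$ be a Luce contract, and let $f$ be a contract with $\E[f_i\mid x_i]=\E[g_i\mid x_i]$ for all $i$.
\begin{enumerate}
\item[(a)] $\E(T_g-t)^+\le\E(T_f-t)^+$ for all $t\in\R$.
\item[(b)] If $f$ is also a Luce contract, then $f=g$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
Write $b_i=b(x_i)$ and $r_i=r(x_i)$ for the prizes and priorities of $g$. Note that $g_i>0$ implies $b_i=T_g$.

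(a) Let $A=\{T_g>t\}=\{\max_i b_i>t\}$. Then
\[
\E[T_f\one_A]\ge\sum_i\E[f_i\one_{b_i>t}]=\sum_i\E[g_i\one_{b_i>t}]=\E[T_g\one_A].
\]
Hence $\E(T_f-t)^+\ge\E[(T_f-t)\one_A]\ge\E(T_g-t)^+$.

(b) We have
\[
\E T_g^2=\sum_i\E[g_ib_i]=\sum_i\E[f_ib_i]\le\E[T_fT_g].
\]
Adding the symmetric inequality gives $\E(T_f-T_g)^2\le0$. So $T_f=T_g=:T$ almost surely, and the displayed inequality is tight. Thus $f$ pays only agents with $b_i=T$.

Let $\bar r=\max\{r_i:b_i=T\}$. Then $\sum_if_ir_i\le T\bar r=\sum_ig_ir_i$, and the two sides have equal expectations. Hence $f$ pays only agents in the top set of $g$. By symmetry, the two top sets agree almost surely on $\{T>0\}$.

Let $\psi_i$ be the ratio of the weight of $x_i$ under $g$ to its weight under $f$, and let $\phi_i=\psi_i/(1+\psi_i)$. On $\{T>0\}$ we have $g_i=Tf_i\psi_i/\sum_jf_j\psi_j$, and so
\[
\sum_i(g_i-f_i)\phi_i=\frac{\sum_{i<j}f_if_j(\psi_i-\psi_j)(\phi_i-\phi_j)}{\sum_jf_j\psi_j}\ge0.
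\]
The left side vanishes on $\{T=0\}$. It has mean zero because $\phi_i$ is a bounded function of $x_i$. Thus $\psi_i$ is constant across the top set on $\{T>0\}$, and $f=g$ almost surely.
\end{proof}

For the next two lemmas, fix $f$, $B$ and $P$ as in Theorem~\ref{thm:main}. Write $u(t)=t^\alpha$ and $U=U^f$.

\begin{lem}\label{lem:smooth}
For each $\delta\in(0,1)$ there is a function $w_\delta:Z\to[0,(nB)^{1/\delta}]$ with the following properties. On each $X_i$, it is a continuous, strictly increasing function of $U$ that vanishes when $U=0$. The contract
\[
g_i^\delta(x)=w_\delta(x_i)\,W_\delta(x)^{\delta-1},\qquad W_\delta(x)=\sum_jw_\delta(x_j),
\]
taken to be zero when $W_\delta=0$, has interim utility $U$ everywhere.
\end{lem}

\begin{proof}
Let $h(t,y)=t(t+y)^{\delta-1}$, with $h(0,0)=0$. Since $0\le h(t,y)\le t^\delta$, this function is continuous on $\R_+^2$. It is strictly increasing in $t$ and nonincreasing in $y$. With $K=(nB)^{1/\delta}$, we have $h(K,y)\ge n^\delta B\ge B$ whenever $y\le(n-1)K$.

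For measurable $w:Z\to[0,K]$, define
\[
\phi_i(t;w)=\E\,u\Big(h\Big(t,\sum_{j\ne i}w(x_j)\Big)\Big).
\]
As $t$ runs over $[0,K]$, this increases strictly and continuously from $0$ to at least $u(B)$. Since $0\le U\le u(B)$, there is a unique $(\Gamma w)(x_i)\in[0,K]$ with $\phi_i((\Gamma w)(x_i);w)=U(x_i)$. The function $\Gamma w$ is measurable. The map $\Gamma$ preserves the pointwise order, because $\phi_i$ is nonincreasing in $w$.

The iterates of $\Gamma$ starting from zero therefore increase to a limit $w_\delta$. Bounded convergence gives $\phi_i(w_\delta(x_i);w_\delta)=U(x_i)$ for every $x_i$, which proves all the assertions.
\end{proof}

\begin{lem}\label{lem:limit}
There are a sequence $\delta\to0$ and a Luce contract $g$ such that $g^\delta\to g$ $P$-almost surely. The prize of $g$ is zero wherever $U=0$.
\end{lem}

\begin{proof}
Let $Z^+=\{U>0\}$, and let $\nu$ be the restriction of $\frac1n\sum_iP_i$ to $Z^+$. Statements about almost every pair refer to $\nu\otimes\nu$. Outside $Z^+$, set $b=r=0$ and $\lambda=1$.

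\emph{Step 1: Prizes.} On each $X_i$, the functions $b_\delta=(w_\delta)^\delta$ are nondecreasing in $U$ and bounded by $nB$. By Helly's selection theorem, they converge pointwise along a sequence $\delta\to0$. Call the limit $b$. Since $g_i^\delta\le b_\delta(x_i)$, we have $U\le u(b)$. So $b>0$ exactly on $Z^+$. Moreover,
\begin{equation}\label{eq:total}
\max_ib_\delta(x_i)\le T_{g^\delta}(x)=W_\delta(x)^\delta\le n^\delta\max_ib_\delta(x_i),
\end{equation}
so $T_{g^\delta}(x)\to\max_ib(x_i)$.

\emph{Step 2: Convergence of ratios.} For $z\in X_i\cap Z^+$ and $z'\in X_j\cap Z^+$, the share $w_\delta(z)/(w_\delta(z)+w_\delta(z'))$ is a function of $(U(z),U(z'))$. It takes values in $[0,1]$ and is monotone in each argument.

Such functions form a totally bounded set in $L^1$ of any finite product measure. To see this, pass to quantiles and reflect one axis, so that the function is nondecreasing on $(0,1)^2$ with Lebesgue measure. On an $m\times m$ grid, its oscillations over the cells of any one diagonal sum to at most $1$. It is therefore within $2/m$ in $L^1$ of a $[0,1]$-valued function that is constant on cells.

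Passing to a subsequence, we may thus assume that
\[
R_\delta(z,z')=w_\delta(z)/w_\delta(z')
\]
converges in $[0,\infty]$ for almost every pair.

\emph{Step 3: Priorities.} On $Z^+$, write $z\succeq z'$ if $\liminf R_\delta(z,z')>0$. This relation is measurable and transitive, and almost every pair is comparable. Define
\[
D(z)=\{z':z\succeq z'\},\qquad r(z)=\nu(D(z)).
\]
If $z\succeq z'$, then $D(z')\subseteq D(z)$ and $r(z)\ge r(z')$. Hence $R_\delta\to0$ for almost every pair with $r(z)<r(z')$, and $R_\delta\to\infty$ for almost every pair with $r(z)>r(z')$.

To treat ties, fix $z'$ and let
\[
N=\{z:\ r(z)=r(z'),\ z\succeq z',\ z'\not\succeq z\}.
\]
For $z\in N$, the set $D(z)\setminus D(z')$ is null, and it contains $N\cap D(z)$. By Fubini's theorem, almost no pair in $N\times N$ is comparable, so $\nu(N)=0$. This holds for every $z'$. By Fubini's theorem again, almost every pair with $r(z)=r(z')$ satisfies both $z\succeq z'$ and $z'\succeq z$. For these pairs, the limit of $R_\delta$ lies in $(0,\infty)$.

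\emph{Step 4: Weights.} At most countably many level sets $C$ of $r$ have positive measure, and almost every pair with $r(z)=r(z')$ lies in one of them. In each such $C$, choose $z_C$ so that $R_\delta(z,z_C)$ has a limit in $(0,\infty)$ for almost every $z\in C$. Let $\lambda(z)$ be this limit, and put $\lambda=1$ at all remaining points. For almost every pair,
\begin{equation}\label{eq:ratios}
R_\delta(z,z')\longrightarrow
\begin{cases}
0,&\text{if } r(z)<r(z'),\\
\lambda(z)/\lambda(z'),&\text{if } r(z)=r(z'),\\
\infty,&\text{if } r(z)>r(z').
\end{cases}
\end{equation}
If $b(z)>b(z')$, then $R_\delta=(b_\delta(z)/b_\delta(z'))^{1/\delta}\to\infty$. So for almost every pair, comparing $(b,r)$ lexicographically is the same as comparing $r$.

By independence, for $P$-almost every $x$, all pairs $(x_i,x_j)$ in $Z^+\times Z^+$ with $i\ne j$ avoid the exceptional null sets. Outcomes outside $Z^+$ are paid nothing under $g^\delta$ and claim nothing. If some $x_i\in Z^+$, then \eqref{eq:ratios} shows that the shares $w_\delta(x_i)/W_\delta(x)$ converge to the Luce shares defined by $(b,r,\lambda)$. Together with \eqref{eq:total}, this gives $g^\delta(x)\to g(x)$.
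\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g$ from Lemma~\ref{lem:limit}. By \eqref{eq:total}, the contracts $g^\delta$ are bounded by $n^2B$. Bounded convergence gives $U^g=U$ $P_i$-almost surely for each $i$.

We show that $T_g\le B$ almost surely. For $\alpha=1$, apply Lemma~\ref{lem:compare}(a) with $t=B$. For $\alpha<1$, write $w_i=w_\delta(x_i)$, $W=W_\delta$ and $T=W^\delta$. Since $f$ and $g^\delta$ have the same interim utilities, H\"older's inequality gives
\[
\E[W^{1-\alpha}T^\alpha]=\E\sum_iw_i^{1-\alpha}(g_i^\delta)^\alpha=\E\sum_iw_i^{1-\alpha}f_i^\alpha\le B^\alpha\,\E[W^{1-\alpha}].
\]
With $k=(1-\alpha)/\delta$, this reads $\E[T^k(T^\alpha-B^\alpha)]\le0$. The integrand is at least $-B^{k+\alpha}$. So for every $C>B$,
\[
P(T>C)\le\Big(\frac BC\Big)^k\frac{B^\alpha}{C^\alpha-B^\alpha}\longrightarrow0\qquad\text{as }\delta\to0.
\]
Fatou's lemma gives $P(T_g>C)=0$, as required.

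In each $X_i$, the outcomes with $b>B$ or $U^g\ne U$ now form a $P_i$-null set. Reset their prizes to zero. Their interim utilities become zero, and all other interim utilities are unchanged. The resulting Luce contract has budget $B$ and satisfies \eqref{eq:equiv}.

If $f$ implements $a$, apply this with $P=\bigotimes_iP_i^{a_i}$. By \eqref{eq:equiv}, each agent's payoff at $a$ is unchanged and no deviation becomes more attractive. Uniqueness for $\alpha=1$ is Lemma~\ref{lem:compare}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Let $p$ be maximal, and take a contract that implements it. Delete the payments for failure, which weakly raises each agent's incentive. Then scale down each agent's payments until her interim utility from success equals $c_i'(p_i)$. The construction above gives a Luce equivalent $g$ in which failure claims $0$ and success has interim utility $c_i'(p_i)$.

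Let $J$ be the set of agents whose success claims less than $B$. If $J$ is empty, we are done. Otherwise, let $b^*<B$ be the largest claim in $J$. Agents outside $J$ are paid independently of the outcomes in $J$. Agents in $J$ are paid only on the event $F$ that everyone outside $J$ fails.

Suppose $F$ has positive probability. On $F$, give each successful member of $J$ an extra $(B-b^*)/n$. This respects the budget and makes the incentive of every $j\in J$ exceed $c_j'(p_j)$. If some $p_j<1$ with $j\in J$, we could raise it slightly and scale payments in $J$ down to restore equilibrium, contradicting maximality. Hence either $F$ has probability zero, or $p_j=1$ for all $j\in J$.

Now let every success claim $B$, keeping the weights and using priorities to preserve the order of the successes. Payments outside $J$ are unchanged. Incentives in $J$ are unchanged in the first case and weakly higher in the second. In both cases, $p$ remains an equilibrium.
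\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
Give agent $i$ one action for each $A\subseteq X_i$ with $P_i(A)>0$. It generates $P_i(\cdot\mid A)$ and costs $\E[U^g\mid A]$. Against $P_{-i}$, all her actions yield zero under $g$. So $g$ implements the profile in which each agent chooses $A=X_i$.

If $f$ also implements this profile, then $\E[U^f-U^g\mid A]\le\E[U^f-U^g]$ for every such $A$. Thus $U^f-U^g$ is $P_i$-almost surely a constant $\kappa_i$. The outcomes with zero prize show that $\kappa_i\ge0$. If $f$ has budget $B$, then
\[
\sum_i\E[f_i\one_{b(x_i)=B}]\le B\,P(T_g=B)=\sum_i\E[g_i\one_{b(x_i)=B}],
\]
which forces every $\kappa_i=0$. Lemma~\ref{lem:compare}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Concavity and strict monotonicity give $u_i'>0$ on $(0,\infty)$.

\emph{Step 1: A functional equation.} For two agents, labelled 1 and 2, define
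\[
\rho_B(y)=\log u_1'\Big(\frac{Be^y}{1+e^y}\Big)-\log u_2'\Big(\frac B{1+e^y}\Big).
\]
Suppose $\rho_B$ is affine for every $B>0$. Then there are functions $\xi$ and $\kappa$ such that, for all $s,t>0$,
\[
\log u_1'(s)-\log u_2'(t)=\xi(s+t)-\kappa(s+t)\log(s/t).
\]
Fix $s+t=B$, divide by $\log t$ and let $t\to0$. This gives $\kappa(B)=-\lim_{t\to0}\log u_2'(t)/\log t$, so $\kappa$ is constant.

The functions $\phi_i(s)=\log u_i'(s)+\kappa\log s$ then satisfy $\phi_1(s)-\phi_2(t)=\xi(s+t)$. Hence $\phi_1(s+v)-\phi_1(s)=\phi_2(t)-\phi_2(t+v)$ for all $s,t,v>0$. Being continuous, they are affine with opposite slopes, so
\[
u_1'(s)=C_1s^{-\kappa}e^{\eta s},\qquad u_2'(t)=C_2t^{-\kappa}e^{-\eta t}.
\]
Concavity forces $\eta=0$ and $\kappa\ge0$, and continuity at zero forces $\kappa<1$.

If this held for every pair of agents, they would have a common power utility. So for some pair and some $B$, the continuous function $\rho_B$ is not affine. Choose $y,v$ with $\rho_B(y+v)+\rho_B(y-v)\ne2\rho_B(y)$.

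\emph{Step 2: A contract that wastes budget.} Give all other agents one action and one outcome. Agents 1 and 2 have outcomes $0<1<2$, and $P_1,P_2$ are uniform. Let $g$ be the Luce contract in which their outcomes 1 and 2 claim $B$ with equal priority, and every other outcome claims $0$. The weights of outcomes 1 and 2 are $(e^y,e^{y+v})$ for agent 1 and $(1,e^v)$ for agent 2.

For $k,l\in\{1,2\}$, let $s_{kl}$ and $t_{kl}$ be the two payments at $(k,l)$. The linear map
\[
d\in\R^{2\times2}\ \longmapsto\ \Big(\big(\textstyle\sum_lu_1'(s_{kl})d_{kl}\big)_{k},\ \big(-\sum_ku_2'(t_{kl})d_{kl}\big)_{l}\Big)\in\R^4
\]
is onto. Otherwise there would be numbers $\gamma_k,\gamma_l'$, not all zero, with $\gamma_ku_1'(s_{kl})=\gamma_l'u_2'(t_{kl})$ for all $k,l$. All would then be nonzero, and $\log(u_1'(s_{kl})/u_2'(t_{kl}))$ would be a function of $k$ plus a function of $l$. This would give $2\rho_B(y)=\rho_B(y+v)+\rho_B(y-v)$.

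Choose $d$ whose image is strictly positive, and transfer $\varepsilon d_{kl}$ from agent 2 to agent 1 at $(k,l)$. For small $\varepsilon>0$, this strictly raises the interim utility of all four nonzero outcomes. Scaling payments down slightly gives a contract $f$ with budget $B'<B$, which pays nothing for outcome 0 and has $U^f\ge U^g$.

\emph{Step 3: The technology.} Each of agents 1 and 2 can \emph{work}, which generates the uniform distribution. For each of her nonzero outcomes $z$, she has one more action. It moves the mass of $z$ to outcome 0 and costs $U^g(z)/3$ less than work. Work stochastically dominates both alternatives.

A contract $h$ implements work by both agents exactly when the interim utility of each nonzero outcome $z$ exceeds that of its owner's outcome 0 by at least $U^g(z)$. So $f$ implements work with budget $B'$.

Let $h$ be a Luce contract with budget $B'$. We adapt the smallest-ratio argument of \citet{GH}. Among the four nonzero outcomes, choose $z$ to minimize $(b^h,r^h,\lambda^h/\lambda^g)$ lexicographically. Against each nonzero outcome of the opponent, $z$ is either outranked under $h$ or has a weakly smaller relative weight than under $g$. Against outcome 0, it receives the entire prize under $g$. Its share is thus never larger under $h$, and its prize is at most $B'<B$. So $U^h(z)<U^g(z)$, and $h$ does not implement work.
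\end{proof}

\section{Proofs for Section~\ref{sec:noisy} (Luce contracts with noisy success)}

All contracts in this section have budget $B$. Let $M_i(f,p)=\int U^f\,d\Delta_i$, where $U^f$ is computed at $p_{-i}$. For interior $p$, this equals $\E_p[f_i\ell_i]$. Agent $i$'s payoff is $p_iM_i-c_i(p_i)$ plus a term independent of $p_i$. Her best response solves $c_i'(p_i)=\max\{M_i,0\}$, and it is below $1$ because $M_i\le B$.

Call a contract \emph{clean} if it pays only agents with good signals. Deleting all other payments weakly raises each $M_i$, and scaling $f_i$ scales only $M_i$. Writing $c'(p)=(c_i'(p_i))_i$, it follows that $p$ is implementable if and only if
\[
c'(p)\in K(p):=\{M(f,p):f\text{ is clean}\}.
\]
The set $K(p)$ is convex and downward closed in $\R_+^n$. Since $G_i\ne H_i$, good signals have positive $\Delta_i$-measure, and the remaining signals have positive probability whenever $p_i<1$.

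\begin{lem}\label{lem:pareto}
A profile $p$ is maximal if and only if $p\in(0,1)^n$ and $c'(p)$ is a maximal element of $K(p)$.
\end{lem}

\begin{proof}
\emph{Sufficiency.} We show that $K(q)\subseteq K(p)$ for interior profiles $q\ge p$. It is enough to let them differ in one coordinate $j$.

Transform $x_j$ as follows. Keep it if it is good. Otherwise, with probability $-(q_j-p_j)\ell_j(x_j)\in[0,1]$, replace it by a draw from the normalized restriction of $\Delta_j$ to good signals. This turns $P_j^{p_j}$ into $P_j^{q_j}$.

Given a clean $f$, pay $j$ according to her true signal, and pay each other agent her expected payment under the transformed signal. The resulting contract $f'$ is clean. It respects the budget, because $j$ receives nothing whenever her signal may be replaced. It also has $M(f',p)=M(f,q)$, which proves the inclusion.

If an implementable $q\ne p$ satisfied $q\ge p$, then $c'(q)\in K(p)$ would dominate $c'(p)$. So $p$ is maximal.

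\emph{Necessity.} This follows the slack argument of \citet{GH}. Let $p$ be maximal, so that every $p_i<1$. We claim that there is no nonempty set $J$ and clean contract $f$ such that:
\begin{enumerate}
\item[(i)] $M(f,p)\ge c'(p)$, with strict inequality on $J$;
\item[(ii)] agents in $J$ receive nothing whenever an agent outside $J$ has a good signal.
\end{enumerate}
Given such a pair, average the payments of the agents outside $J$ over the signals in $J$, drawn at $p$. By (ii), the budget is still respected. The incentives outside $J$ keep their values at $p$ and no longer depend on $p_J$. By (i) and continuity, slightly raising $p_J$ gives an implementable profile. This contradiction proves the claim.

If $p_k=0$, take a clean contract implementing $p$, and change it to pay $k$ the budget exactly when hers is the only good signal. Then (i) and (ii) hold with $J=\{k\}$. So $p$ is interior.

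Suppose $c'(p)$ is not maximal in $K(p)$. Let $J$ consist of those $j$ for which some $y\in K(p)$ has $y\ge c'(p)$ and $y_j>c_j'(p_j)$. By convexity, one clean $f$ satisfies (i). Suppose that, with positive probability, some $j\in J$ is paid while some $i\notin J$ has a good signal. Moving a small fraction of that payment to $i$ strictly raises $M_i$ and keeps $M_j>c_j'(p_j)$, contradicting $i\notin J$. So (ii) holds after a change on a null set, contradicting the claim.
\end{proof}

\begin{lem}\label{lem:frontier}
Let $p\in(0,1)^n$. A vector $y$ is a maximal element of $K(p)$ if and only if $y=M(g,p)$ for a likelihood-ratio contract $g$ at $p$. This contract is unique up to null sets.
\end{lem}

\begin{proof}
We suppress $p$. A clean contract \emph{follows} a ranking if it almost surely gives the whole budget to members of $S(x)$ whenever $S(x)\ne\emptyset$. Let $F_s$ be the event that no agent in $N_1,\dots,N_{s-1}$ has a good signal. If a clean $f$ pays $N_s$ only on $F_s$, then
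\begin{equation}\label{eq:score}
\sum_{i\in N_s}\gamma_iM_i(f)=\E\sum_{i\in N_s}f_i\gamma_i\ell_i\le B\,\E\Big[\one_{F_s}\max_{i\in N_s}\gamma_i\ell_i^+\Big].
\end{equation}
Equality holds exactly when $f$ almost surely gives the whole budget to $S(x)$ on $F_s\setminus F_{s+1}$.

\emph{Step 1: Following a ranking is sufficient.} Let $g$ follow a ranking, and let $f$ be clean with $M(f)\ge M(g)$. Suppose inductively that $f$ gives the whole budget to $S(x)$ outside $F_s$, which is vacuous for $s=1$. Then \eqref{eq:score} applies to $f$. Since $g$ attains the bound, so does $f$, and $M_i(f)=M_i(g)$ on $N_s$. This continues the induction. Hence $f$ follows the ranking and $M(f)=M(g)$. In particular, $M(g)$ is maximal.

\emph{Step 2: Following a ranking is necessary.} Let $y=M(f)$ be maximal, with $f$ clean. Suppose classes and multipliers have been chosen before stage $s$, with equality in \eqref{eq:score} at each earlier stage. Let $R\ne\emptyset$ be the set of remaining agents.

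Consider the convex set of incentive vectors generated by clean contracts that pay only $R$, and only on $F_s$. It contains $y_R$. Any such contract can be combined with the payments of $f$ to earlier classes, so $y_R$ is maximal in this set. By separation, $y_R$ maximizes a nonzero linear functional $\gamma\in\R_+^R$ on it. Let $N_s$ be the support of $\gamma$. The maximum is the right side of \eqref{eq:score}, so $f$ attains equality at stage $s$. Continuing in this way gives a ranking that $f$ follows.

\emph{Step 3: Ties.} Let $\sigma(x)$ be the common score of the members of $S(x)$, with $\sigma=0$ if $S(x)$ is empty. Every clean contract $h$ following the ranking has
\begin{equation}\label{eq:ties}
\gamma_iM_i(h)=\E[\sigma h_i].
\end{equation}
For nonempty $S$, put $\omega(S)=\E[\sigma\one_{S(x)=S}]$, and consider the cooperative game $v(I)=\sum_{S\subseteq I}\omega(S)$. The vector $(\E[\sigma f_i]/B)_i$ lies in its core, since its sum over $I$ is at least $v(I)$, with equality for the set of all agents.

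\citet{MSS} prove that every core element of a finite cooperative game is a weighted Shapley value, where hierarchical weight systems are allowed. The weighted Shapley values of $v$ are, by definition, the vectors $\sum_S\omega(S)\pi(S)$ with $\pi$ a Luce rule. So for some $\pi$, the contract $g=B\pi(S(x))$ satisfies $\E[\sigma g_i]=\E[\sigma f_i]$ for all $i$. By \eqref{eq:ties}, $M(g)=y$.

\emph{Step 4: Uniqueness.} Let $g=B\pi(S(x))$ and $g'=B\pi'(S'(x))$ have the same incentive vector. By Step 1, each follows the other's ranking. Both therefore pay only $S^*=S\cap S'$, and so $g=B\pi(S^*)$ and $g'=B\pi'(S^*)$ almost surely. These are Luce contracts in the binary outcomes $\one_{i\in S^*}$.

By \eqref{eq:ties}, they have the same interim payments under the probability measure with density proportional to $\sigma$. Lemma~\ref{lem:compare}(b) gives $g=g'$ almost surely on $\{\sigma>0\}$. Elsewhere both are zero.
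\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
The characterization and uniqueness follow from Lemmas~\ref{lem:pareto} and~\ref{lem:frontier}.

Clean contracts form a weak$^*$ compact subset of $L^\infty(\bigotimes_i(G_i+H_i))^n$. The vector $M(f,p)$ is a polynomial in $p$ whose coefficients are weak$^*$ continuous in $f$, and $c'$ is continuous. Hence the set of implementable profiles is compact. A continuous, strictly increasing $V$ attains its maximum on this set at a maximal profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dominance}]
Let $g$ be the contract. Throughout, the functions $\ell_i$ are those at $p$, and $M(q)$ denotes $M(g,q)$.

\emph{Step 1: Bounds on surviving actions.} For $j\ne i$, the payment $g_i$ is the same at all signals of $j$ that are not good, and is weakly lower at good ones. Also, $g_i$ vanishes unless $x_i$ is good. So $M_i(q)$ is nonnegative and nonincreasing in $q_j$. The best-response map $\beta$ is therefore continuous and nonincreasing.

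We bound the surviving actions by iterating $\beta$, as in \citet{MR}. Start with $\underline q^0=(0,\dots,0)$ and $\overline q^0=(1,\dots,1)$, and set $\underline q^{k+1}=\beta(\overline q^k)$ and $\overline q^{k+1}=\beta(\underline q^k)$. If the others' actions lie between the stage-$k$ bounds, then by strict concavity any action outside the stage-$(k+1)$ bounds is strictly dominated by the nearer bound. The bounds converge monotonically to profiles $\underline q\le p\le\overline q$ in $[0,1)^n$ with
\begin{equation}\label{eq:cycle}
c'(\underline q)=M(\overline q),\qquad c'(\overline q)=M(\underline q).
\end{equation}
It remains to show that $\underline q=\overline q$.

\emph{Step 2: The expected winning score.} Suppose $\underline q$ and $\overline q$ agree on $N_1,\dots,N_{s-1}$. Define
\[
\Psi(q)=B\,\E_q\Big[\one_{F_s}\max_{i\in N_s}\gamma_i\ell_i^+\Big]=\sum_{i\in N_s}\gamma_i\,\E_q[g_i\ell_i].
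\]
This function does not depend on later classes. On $[0,1)^n$ it is strictly increasing in $q_j$ for each $j\in N_s$. Indeed, raising $q_j$ moves probability to good signals of $j$. This never lowers the integrand, and it strictly raises it on the positive-probability event that nobody else has a good signal.

Since $dP_i^{q_i}/dP_i^{p_i}=1+(q_i-p_i)\ell_i$, we have
\[
\E_q[g_i\ell_i]=\int U^g\,\big(1+(q_i-p_i)\ell_i\big)\,d\Delta_i,
\]
where $U^g$ is computed at $q_{-i}$. Only good signals contribute, and on them $\Delta_i$ is nonnegative and $0<\ell_i\le1/p_i$. So the integral is at most $(q_i/p_i)M_i(q)$ when $q_i\ge p_i$, and at least this quantity when $q_i\le p_i$.

Using \eqref{eq:cycle} and the monotonicity of $c_i'(t)/t$, we obtain
\[
\Psi(\overline q)\le\sum_{i\in N_s}\frac{\gamma_i}{p_i}\,\overline q_i\,c_i'(\underline q_i)\le\sum_{i\in N_s}\frac{\gamma_i}{p_i}\,\underline q_i\,c_i'(\overline q_i)\le\Psi(\underline q).
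\]
Strict monotonicity of $\Psi$ gives $\underline q=\overline q$ on $N_s$. Induction on $s$ completes the proof.
\end{proof}

\section{Proof for Section 4 (Luce contracts without budget constraints)}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
The contracts $f$ and $g$ have the same interim payments, so $\E T_f=\E T_g$. Lemma~\ref{lem:compare}(a) gives $\E(T_g-t)^+\le\E(T_f-t)^+$ for every $t$. These two conditions say that $T_f$ is a mean-preserving spread of $T_g$.
\end{proof}

\end{document}
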